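\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}

\newcommand{\Rs}{\mathbb{R}}
\newcommand{\Cs}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\conf}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\inner}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Counting Strategy for Calder\'on's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A body can be imaged by electrical measurements at its surface only if these measurements determine its conductivity. Ponce-Vanegas proved that they do for conductivities in $W^{1+\frac{d-5}{2p}+,p}(\Omega)$, where $d=5,6$ and $d\le p<\infty$, by means of bilinear restriction estimates. Chen, Jiang, Liu and Tao have recently reached $W^{1,d}(\Omega)$ by means of partial inverses and trace norms. We give a short proof of both results, valid for every $d\ge 3$, which needs none of these tools. It bounds the dimension of a space of solutions from below by a Fredholm index, and from above by Bessel's inequality.
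\end{abstract}

\section{Introduction}

In electrical impedance imaging one applies voltages to the surface of a body, records the resulting currents, and tries to infer the conductivity inside. Calder\'on \cite{Cal} asked whether the records contain enough information to do so.

Let $\Omega\subset\Rs^d$ be a bounded Lipschitz domain. By a \emph{conductivity} we mean a real function $\gamma\in L^\infty(\Omega)$ with a positive lower bound. A voltage $f\in H^{1/2}(\partial\Omega)$ produces a unique potential $u\in H^1(\Omega)$ with
\begin{equation}\label{eq:BVP}
L_\gamma u:=\dv(\gamma\nabla u)=0,\qquad u|_{\partial\Omega}=f,
\end{equation}
and the measurements are encoded in the Dirichlet-to-Neumann map
\begin{equation*}
\inner{\Lambda_\gamma f}{\phi|_{\partial\Omega}}:=\int_\Omega\gamma\nabla u\cdot\nabla\phi,\qquad \phi\in H^1(\Omega).
\end{equation*}
The question is whether $\gamma\mapsto\Lambda_\gamma$ is injective. In the plane Astala and P\"aiv\"arinta \cite{AP} answered it with no regularity assumption. From now on $d\ge 3$.

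Sylvester and Uhlmann \cite{SU} proved uniqueness for smooth conductivities. They passed to the equation $(-\Delta+q)w=0$, where $q=\gamma^{-1/2}\Delta\gamma^{1/2}$, and recovered $\widehat q$ from Complex Geometrical Optics (CGO) solutions, that is, from small perturbations of harmonic exponentials. Brown \cite{B96}, and Brown and Torres \cite{BT}, brought the requirement down to about $3/2$ derivatives. Haberman and Tataru \cite{HT} introduced spaces adapted to the conjugated Laplacian and averaged over the exponentials. This gave uniqueness for $C^1$ conductivities and for Lipschitz ones close to a constant, and Caro and Rogers \cite{CR} then covered all Lipschitz conductivities.

For unbounded gradients, Haberman \cite{Hab} combined the Tomas--Stein inequality with an average over rotations, an idea he took from Nguyen and Spirn \cite{NS}. He obtained $W^{1,d}$ for $d=3,4$, and $W^{1+\frac{d-4}{2p},p}$ with $d\le p<\infty$ for $d=5,6$. Ham, Kwon and Lee \cite{HKL} lowered the second exponent with the bilinear restriction theorem, and Ponce-Vanegas extended that theorem to prove the following.

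\begin{theorem}[Ponce-Vanegas \cite{PV}]\label{thm:PV}
Let $d=5,6$, let $d\le p<\infty$ and let $s>1+\frac{d-5}{2p}$. Two conductivities in $W^{s,p}(\Omega)$ with the same Dirichlet-to-Neumann map are equal.
\end{theorem}

For $d\ge7$ he reached the same conclusion when the normal derivatives of the conductivities agree at the boundary. Our purpose is to give a simple proof of these results. Since $W^{s,p}(\Omega)\subset W^{1,d}(\Omega)$ for $s\ge1$ and $p\ge d$, both are contained in the next theorem, which is the one we prove.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and let $\Omega\subset\Rs^d$ be a bounded Lipschitz domain. If $\gamma_1$ and $\gamma_2$ are conductivities in $W^{1,d}(\Omega)$, then
\begin{equation*}
\Lambda_{\gamma_1}=\Lambda_{\gamma_2}\quad\Longrightarrow\quad\gamma_1=\gamma_2.
\end{equation*}
\end{theorem}

Only the proof is new. The statement is due to Haberman for $d=3,4$, and to Chen, Jiang, Liu and Tao \cite{CJLT} for $d\ge5$. The method of \cite{CJLT} has also been carried to $W^{1,2}$ and to some H\"older classes \cite{CJLT2,Liu}, which we do not treat.

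\subsection{Counting Solutions}

For $a\in\Rs^d\setminus\{0\}$, the operator $\Delta_a:=e^{-a\cdot x}\Delta e^{a\cdot x}$ has symbol
\begin{equation*}
p_a(\xi)=\abs{a}^2-\abs{\xi}^2+2ia\cdot\xi .
\end{equation*}
Its zero set is the $(d-2)$-sphere $\Sigma_a=\{\xi\mid a\cdot\xi=0,\ \abs{\xi}=\abs{a}\}$, and each $k\in\Sigma_a$ gives a harmonic function $e^{(a+ik)\cdot x}$. Restriction theory enters \cite{Hab,HKL,PV} in order to correct one such function to a solution, by a Neumann series.

The closest work to ours is \cite{CJLT}, which avoids restriction theory. We share three ideas with it, and they should be credited to its authors: to superpose exponentials with a common $a$, to treat high frequencies by ellipticity, and to bound the remaining interactions on average in the Hilbert--Schmidt norm. From there the proof in \cite{CJLT} removes the small singular values of the equation for the correction, builds a uniformly bounded partial inverse, and obtains CGO solutions on a subspace of small codimension. It inserts them in Alessandrini's identity, estimates the trace norm of a response operator on and off that subspace, and finally recovers $\widehat q_1-\widehat q_2$ by testing this operator against small rotations.

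We replace all those steps by one inequality. In the following, $\gamma_1$ and $\gamma_2$ are as in Theorem~\ref{thm:main}, with $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$. Their potentials $q_1,q_2$, defined precisely in Section~\ref{sec:outline}, are real distributions with compact support. Hence
\begin{equation*}
F:=\abs{\widehat q_1}^2+\abs{\widehat q_2}^2
\end{equation*}
is continuous and even.

\begin{definition}\label{def:conf}
A \emph{configuration} $\conf$ consists of a vector $a\ne0$ and of pairs $(k_n,k_n')\in\Sigma_a\times\Sigma_a$, $1\le n\le N$. We attach to it the measures
\begin{equation*}
d\mu:=\frac{d\xi}{\abs{p_a(\xi)}},\qquad
\nu:=\mu|_{\{\abs{\xi}\le2\abs{a}\}}+\sum_{n}(\delta_{k_n}+\delta_{k_n'}),
\end{equation*}
and the \emph{energy}
\begin{equation*}
I(\conf):=\iint F(\xi-\eta)\,d\nu(\xi)\,d\mu(\eta)+\sum_{m\ne n}F(k_m'-k_n).
\end{equation*}
\end{definition}

\begin{theorem}[Counting Theorem]\label{thm:count}
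There is $\tau_0$, depending only on $q_1$ and $q_2$, such that every configuration with $\abs{a}\ge\tau_0$ satisfies
\begin{equation}\label{eq:count}
\#\bigl\{n\bigm|\abs{(\widehat q_1-\widehat q_2)(k_n'-k_n)}\ge\kappa\bigr\}\le10\,\kappa^{-2}I(\conf)\qquad\text{for }0<\kappa\le1.
\end{equation}
\end{theorem}

We prove it in Section~\ref{sec:count}. The low-frequency part of the equation is never inverted, even partially, and no correction is shown to be small. In Section~\ref{sec:expected} we find random configurations whose expected energy is $o(N)$, and then \eqref{eq:count} forces $q_1=q_2$.

Besides textbook facts on Sobolev spaces, the Fourier transform and compact operators, we quote one result: Brown's determination of the conductivity at the boundary, which is also the starting point of \cite{Hab,HKL,PV}. Our conventions are listed after Section~\ref{sec:count}.

\section{Outline of the Proof}\label{sec:outline}

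In this section we carry out the standard reduction to a Schr\"odinger equation in $\Rs^d$ (compare \cite{SU,Hab,CJLT}). We then deduce Theorem~\ref{thm:main} from the Counting Theorem and a bound for the expected energy.

\begin{lemma}[Brown \cite{B01}; stated in this form in {\cite[Lemma 6.1]{HKL}}]\label{lem:Brown}
On a bounded Lipschitz domain, two conductivities in $W^{1,1}(\Omega)$ with the same Dirichlet-to-Neumann map have the same trace on $\partial\Omega$.
\end{lemma}

By extension, truncation and a cut-off, we continue $\log\gamma_1$ to a bounded, compactly supported function in $W^{1,d}(\Rs^d)$. Outside $\Omega$ we set $\gamma_2:=\gamma_1$. By Lemma~\ref{lem:Brown} we have $\gamma_2-\gamma_1\in W^{1,d}(\Rs^d)$, so both functions $b_j:=\frac12\log\gamma_j$ are bounded, compactly supported and in $W^{1,d}(\Rs^d)$. We define $q_j:=\Delta b_j+\abs{\nabla b_j}^2$ and, for $w\in H^1_\loc(\Rs^d)$,
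\begin{equation}\label{eq:product}
\inner{q_jw}{\phi}:=\int\Bigl(-\nabla b_j\cdot(w\nabla\phi+\phi\nabla w)+\abs{\nabla b_j}^2w\phi\Bigr).
\end{equation}

Split $\nabla b_j$ into a bounded part and a part that is small in $L^d$. The inequalities of H\"older and Sobolev give, for every $\varepsilon>0$,
\begin{equation}\label{eq:Sobolev}
\norm{w\nabla b_j}_2\le\varepsilon\norm{\nabla w}_2+C_\varepsilon\norm{w}_2,\qquad w\in H^1(\Rs^d).
\end{equation}
We use this in three ways. First, $w\mapsto q_jw$ is continuous from $H^1_\loc$ to $H^{-1}$, and $q_jw$ has compact support. In particular $q_j\in H^{-1}$. As $F$ is continuous and $d\ge3$, it follows that
\begin{equation}\label{eq:finite}
\int F(\xi)\abs{\xi}^{-2}\,d\xi<\infty.
\end{equation}
Second, if $w,\phi\in H^1$ have Fourier support in $\{\abs{\xi}\ge\tau\}$, then $\norm{w}_2\le\tau^{-1}\norm{\nabla w}_2$, and likewise for $\phi$. Thus, uniformly in such $w$ and $\phi$,
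\begin{equation}\label{eq:high}
\abs{\inner{q_jw}{\phi}}\le o(1)\norm{\nabla w}_2\norm{\nabla\phi}_2\qquad\text{as }\tau\to\infty.
\end{equation}
Third, multiplication by $e^{\pm b_j}$ preserves $H^1_\loc$. For $\phi\in H^1$ with compact support, the product rule gives
\begin{equation*}
\int\gamma_j\nabla(e^{-b_j}w)\cdot\nabla(e^{-b_j}\phi)=\int\nabla w\cdot\nabla\phi+\inner{q_jw}{\phi}.
\end{equation*}
Therefore, for $w\in H^1_\loc(\Rs^d)$,
\begin{equation}\label{eq:Liouville}
(-\Delta+q_j)w=0\quad\Longleftrightarrow\quad L_{\gamma_j}(e^{-b_j}w)=0.
\end{equation}

From now on, the boundary data enter only through the next lemma.

\begin{lemma}\label{lem:transfer}
To each solution $w_1\in H^1_\loc(\Rs^d)$ of $(-\Delta+q_1)w_1=0$ we can assign, linearly, a solution $w_2\in H^1_\loc(\Rs^d)$ of $(-\Delta+q_2)w_2=0$ with $w_2=w_1$ outside $\Omega$.
\end{lemma}
\begin{proof}
Let $u_1:=e^{-b_1}w_1$ and $f:=u_1|_{\partial\Omega}$. Let $u_2$ solve \eqref{eq:BVP} for $\gamma_2$ in $\Omega$, and let $u_2:=u_1$ elsewhere. The traces match, so $u_2\in H^1_\loc$. For every test function $\phi$,
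\begin{equation*}
\int_{\Rs^d}\gamma_2\nabla u_2\cdot\nabla\phi=\int_{\Rs^d}\gamma_1\nabla u_1\cdot\nabla\phi+\inner{(\Lambda_{\gamma_2}-\Lambda_{\gamma_1})f}{\phi|_{\partial\Omega}}=0.
\end{equation*}
By \eqref{eq:Liouville} we can take $w_2:=e^{b_2}u_2$.
\end{proof}

As in \cite{Hab}, we average over rotations and dilations. Let $T=\lambda U$, where $\lambda\in[1,2]$ and $U\in O_d$ are independent and uniformly distributed. The configuration $T\conf$ consists of the vector $Ta$ and the pairs $(Tk_n,Tk_n')$. The following estimate is proved in the next section.

\begin{theorem}[Expected Energy]\label{thm:expected}
For $2\le R\le\tau$ there is a configuration $\conf$ of $N\ge1$ pairs, with $\abs{a}=\tau$ and $\abs{k_n'-k_n}=1$ for all $n$, such that
\begin{equation}\label{eq:expected}
\frac1N\,\Ex\,I(T\conf)\lesssim\int\frac{F(\xi)}{\abs{\xi}^2}\Bigl(R^{d-2}\frac{\abs{\xi}}{\abs{\xi}+\tau}+R^{2-d}\Bigr)\,d\xi .
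\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\kappa\le1$, and take $\conf$ from Theorem~\ref{thm:expected} with $\tau\ge\tau_0$. Each vector $T(k_n'-k_n)$ has the same law as $Te_1$. Applying \eqref{eq:count} to $T\conf$ and taking expected values, we get
\begin{equation*}
\mathbb{P}\bigl(\abs{(\widehat q_1-\widehat q_2)(Te_1)}\ge\kappa\bigr)\le\frac{10}{\kappa^2N}\,\Ex\,I(T\conf).
\end{equation*}
The left side does not depend on $\tau$ or $R$. Let $\tau\to\infty$ and then $R\to\infty$. By \eqref{eq:expected}, \eqref{eq:finite} and dominated convergence, the probability is zero. Since $\kappa$ is arbitrary, the real analytic function $\widehat q_1-\widehat q_2$ vanishes for $1\le\abs{\xi}\le2$, and hence $q_1=q_2$.

By \eqref{eq:Liouville}, $e^{b_1}$ solves the equation with potential $q_1=q_2$, so $u:=e^{b_1-b_2}$ satisfies $L_{\gamma_2}u=0$ in $\Rs^d$. Testing against $u-1$, which has compact support, gives $\nabla u=0$. Thus $u=1$ and $\gamma_1=\gamma_2$.
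\end{proof}

\section{Estimates for the Expected Energy}\label{sec:expected}

We choose coordinates so that $a=\tau e_1$, and write $\Sigma=\Sigma_a$. A ball of radius $r$ meets $\Sigma$ in a set of area $\lesssim r^{d-2}$, and the area is $\sim r^{d-2}$ if the center lies on $\Sigma$ and $r\le\tau$. Comparing areas, we see that every $t$-separated set $X\subset\Sigma$ and every ball $B_r$ satisfy
\begin{equation}\label{eq:packing}
\#(X\cap B_r)\lesssim(1+r/t)^{d-2};
\end{equation}
when $t>2\tau$ this is trivial, because $X$ has at most one point.

\begin{lemma}\label{lem:growth}
Every ball $B_r\subset\Rs^d$ satisfies $\mu(B_r)\lesssim r^{d-1}/(r+\tau)$.
\end{lemma}
\begin{proof}
Write $\xi=(\xi_1,\xi')$. In the factorization
\begin{equation*}
p_a(\xi)=(\tau-\abs{\xi'}+i\xi_1)(\tau+\abs{\xi'}+i\xi_1)
\end{equation*}
the first factor has modulus $\dist(\xi,\Sigma)$, so $\abs{p_a(\xi)}\ge\tau\dist(\xi,\Sigma)$.

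Let $t\le r$, and apply \eqref{eq:packing} to a maximal $t$-separated subset of $\Sigma$. It shows that $\{\xi\in B_r\mid\dist(\xi,\Sigma)\le t\}$ is covered by $\lesssim(r/t)^{d-2}$ balls of radius $2t$, so this set has volume $\lesssim r^{d-2}t^2$. Summing over $t=r,r/2,r/4,\dots$, we get
\begin{equation*}
\tau\mu(B_r)\le\int_{B_r}\frac{d\xi}{\dist(\xi,\Sigma)}\lesssim r^{d-1}+\sum_t r^{d-2}t\lesssim r^{d-1}.
\end{equation*}
This proves the lemma for $r\le2\tau$. For $r>2\tau$ we use that
\begin{equation}\label{eq:elliptic}
\abs{p_a(\xi)}\sim\abs{\xi}^2\qquad\text{for }\abs{\xi}>2\tau,
\end{equation}
which gives $\mu(B_r)\lesssim\mu(\{\abs{\xi}\le2\tau\})+\int_{B_r}\abs{\xi}^{-2}\,d\xi\lesssim r^{d-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expected}]
Let $\{k_1,\dots,k_N\}$ be a maximal $R$-separated subset of $\Sigma$. The balls of radius $R$ around these points cover $\Sigma$, so $\tau^{d-2}\lesssim NR^{d-2}$. Since $d\ge3$, we can choose $k_n'\in\Sigma$ with $\abs{k_n'-k_n}=1$. Define
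\begin{equation*}
\sigma:=\nu\otimes\mu+\sum_{m\ne n}\delta_{(k_m',k_n)},\qquad D(r):=\sigma\bigl(\{(\xi,\eta)\mid\abs{\xi-\eta}\le r\}\bigr).
\end{equation*}
By Lemma~\ref{lem:growth}, the total mass of $\nu$ is $\lesssim\tau^{d-2}+N\lesssim NR^{d-2}$. For $m\ne n$ we have $\abs{k_m'-k_n}\ge R-1\ge R/2$, so these pairs contribute to $D(r)$ only if $r\ge R/2$. Lemma~\ref{lem:growth} and \eqref{eq:packing} then yield
\begin{equation}\label{eq:pairs}
D(r)\lesssim NR^{d-2}\frac{r^{d-1}}{r+\tau}+N\Bigl(\frac rR\Bigr)^{d-2}\qquad\text{for all }r>0.
\end{equation}
In particular, the diagonal $\xi=\eta$ is $\sigma$-null.

Since $p_{Ta}(T\xi)=\lambda^2p_a(\xi)$, the measure $d\xi/\abs{p_{Ta}}$ is $\lambda^{d-2}$ times the image of $\mu$ under $T$. Hence
\begin{equation*}
I(T\conf)\lesssim\int F(T(\xi-\eta))\,d\sigma(\xi,\eta).
\end{equation*}
For $\theta\ne0$, polar coordinates give
\begin{equation*}
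\Ex\,F(T\theta)\sim\int_{\abs{\theta}\le\abs{y}\le2\abs{\theta}}F(y)\frac{dy}{\abs{y}^d}\le\int_{\abs{y}\ge\abs{\theta}}F(y)\frac{dy}{\abs{y}^d}.
\end{equation*}
By Tonelli's theorem $\Ex\,I(T\conf)\lesssim\int F(y)D(\abs{y})\abs{y}^{-d}\,dy$, and \eqref{eq:pairs} turns this into \eqref{eq:expected}.
\end{proof}

\section{The Counting Theorem}\label{sec:count}

We now prove Theorem~\ref{thm:count}. Deleting a pair does not increase the energy, so we may assume that
\begin{equation}\label{eq:kappa}
\abs{(\widehat q_1-\widehat q_2)(k_n'-k_n)}\ge\kappa\qquad\text{for all }1\le n\le N.
\end{equation}
We may also assume that $I:=I(\conf)$ is finite. We have to show that $N\le10\kappa^{-2}I$. Write $\tau=\abs{a}$, and call a frequency $\xi$ \emph{low} if $\abs{\xi}\le2\tau$ and \emph{high} otherwise.

\subsection{Frequency Decomposition}

For $c\in\Cs^N$ and $g\in L^2(\mu)$ we set
\begin{equation*}
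W(c,g):=\sum_n c_ne^{ik_n\cdot x}+(g\,d\mu)^\vee.
\end{equation*}
Up to a translation in frequency, the last term ranges over the space $\dot X^{1/2}_\zeta$ of Haberman and Tataru \cite{HT}. The low part of $g\,d\mu$ has compact support, and by Lemma~\ref{lem:growth} its total variation is $\lesssim\tau^{\frac{d-2}{2}}\norm{g}_\mu$. If $g$ is supported at high frequencies, then \eqref{eq:elliptic} gives
\begin{equation}\label{eq:H1}
(g\,d\mu)^\vee\in H^1\quad\text{and}\quad\norm{\nabla(g\,d\mu)^\vee}_2\sim\norm{g}_\mu.
\end{equation}
Thus $W$ is continuous from $\Cs^N\oplus L^2(\mu)$ to $H^1_\loc$.

Let $A_j(c,g)$ be the Fourier transform of the compactly supported distribution $q_jW(c,g)$. It is a continuous function, and for every $\xi$
\begin{equation}\label{eq:kernel}
A_j(c,g)(\xi)=\sum_n\widehat q_j(\xi-k_n)c_n+\int\widehat q_j(\xi-\eta)g(\eta)\,d\mu(\eta).
\end{equation}
Indeed, for compactly supported $g$ this is the convolution theorem. Both sides are continuous in $g\in L^2(\mu)$, because $q_j\in H^{-1}$ and \eqref{eq:elliptic} imply that the continuous function $\widehat q_j(\xi-\cdot)$ is in $L^2(\mu)$.

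We regard \eqref{eq:kernel} as an integral operator from $\Cs^N\oplus L^2(\mu)$ to $L^2(\mu)$, and split it as
\begin{equation*}
A_j(c,g)=S_jg+K_j(c,g),
\end{equation*}
where $S_j$ is the part of the integral in which $\xi$ and $\eta$ are both high. If $g$ and $h$ are supported at high frequencies, then by \eqref{eq:high} and \eqref{eq:H1}
\begin{equation*}
\abs[\Big]{\int(S_jg)\,\overline h\,d\mu}=(2\pi)^{-d}\abs[\big]{\inner{q_j(g\,d\mu)^\vee}{\overline{(h\,d\mu)^\vee}}}\le o(1)\norm{g}_\mu\norm{h}_\mu.
\end{equation*}
We fix $\tau_0$ so that $\norm{S_j}\le\frac12$ for $\tau\ge\tau_0$ and $j=1,2$.

In the kernel of $K_j$, either the input frequency is one of the $k_n$, or at least one of $\xi,\eta$ is low. Since $F$ is even, Definition~\ref{def:conf} gives
\begin{equation}\label{eq:HS12}
\norm{K_1}_\HS^2+\norm{K_2}_\HS^2\le2I.
\end{equation}

Finally, let $J$ be multiplication by $p_a/\abs{p_a}$, which is unitary on $L^2(\mu)$. As $p_a(k_n)=0$, the Fourier transform of $\Delta_aW(c,g)$ is $Jg$. Therefore $w=e^{a\cdot x}W(c,g)$ solves $(-\Delta+q_j)w=0$ if and only if $Jg=A_j(c,g)$, that is,
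\begin{equation}\label{eq:equation}
(J-S_j)g=K_j(c,g).
\end{equation}

\subsection{A Space of Solutions}

Since $\norm{S_1}\le\frac12$, the operator $J-S_1$ is invertible. The map $(c,g)\mapsto(J-S_1)g$ is then onto, with kernel $\Cs^N\oplus\{0\}$, so it is a Fredholm operator of index $N$. Subtracting the compact operator $K_1$ does not change the index. Hence \emph{the solutions $(c,g_1)$ of \eqref{eq:equation} for $j=1$ form a space of dimension at least $N$}.

For such a solution, let $w_1:=e^{a\cdot x}W(c,g_1)$ and take $w_2$ from Lemma~\ref{lem:transfer}. The function $v:=e^{-a\cdot x}(w_2-w_1)$ lies in $H^1$ and has compact support. Since $\abs{p_a(\xi)}\le\tau^2+\abs{\xi}^2$, we have
\begin{equation*}
g_2:=g_1+\abs{p_a}\widehat v\in L^2(\mu)\qquad\text{and}\qquad w_2=e^{a\cdot x}W(c,g_2).
\end{equation*}
So $(c,g_2)$, with the same $c$, solves \eqref{eq:equation} for $j=2$. As $g_2$ depends linearly on $(c,g_1)$, the triples $z=(c,g_1,g_2)$ form a subspace
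\begin{equation*}
Z\subset\mathcal H:=\Cs^N\oplus L^2(\mu)\oplus L^2(\mu),\qquad\dim Z\ge N.
\end{equation*}

The elements of $Z$ satisfy $N$ further equations. This is the mechanism by which boundary data determine the scattering transform in the work of Nachman \cite{Nac} and Novikov \cite{Nov}. From $\Delta_av=q_2W(c,g_2)-q_1W(c,g_1)$ we get
\begin{equation*}
p_a\widehat v=A_2(c,g_2)-A_1(c,g_1).
\end{equation*}
All the functions here are continuous, and $p_a(k_m')=0$. We evaluate at $k_m'$ using \eqref{eq:kernel}, and isolate the term $n=m$:
\begin{multline}\label{eq:extra}
(\widehat q_1-\widehat q_2)(k_m'-k_m)\,c_m=\sum_{n\ne m}(\widehat q_2-\widehat q_1)(k_m'-k_n)\,c_n\\
+\int\bigl(\widehat q_2(k_m'-\eta)g_2(\eta)-\widehat q_1(k_m'-\eta)g_1(\eta)\bigr)\,d\mu(\eta).
\end{multline}
The right sides, for $1\le m\le N$, define an operator $K_0:\mathcal H\to\Cs^N$ with
\begin{equation}\label{eq:HS0}
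\norm{K_0}_\HS^2\le2\sum_{m\ne n}F(k_m'-k_n)+\sum_m\int F(k_m'-\eta)\,d\mu(\eta)\le2I.
\end{equation}

\subsection{End of the Proof}

For $j=1,2$ we let $K_j$ act on $\mathcal H$ by $K_jz:=K_j(c,g_j)$, which does not change its Hilbert--Schmidt norm. Let $z\in Z$. By \eqref{eq:kappa} and \eqref{eq:extra} we have $\kappa\abs{c}\le\abs{K_0z}$. By \eqref{eq:equation} and $\norm{S_j}\le\frac12$ we have $\norm{g_j}_\mu\le2\norm{K_jz}_\mu$. Thus
\begin{equation*}
\norm{z}_{\mathcal H}^2\le\kappa^{-2}\abs{K_0z}^2+4\norm{K_1z}_\mu^2+4\norm{K_2z}_\mu^2 .
\end{equation*}
We sum this inequality over $N$ orthonormal vectors of $Z$, as in Schmidt's classical bound for the multiplicity of an eigenvalue \cite{Sch}. Bessel's inequality, \eqref{eq:HS12} and \eqref{eq:HS0} give
\begin{equation*}
N\le\kappa^{-2}\norm{K_0}_\HS^2+4\norm{K_1}_\HS^2+4\norm{K_2}_\HS^2\le(2\kappa^{-2}+8)I\le10\kappa^{-2}I.
\end{equation*}
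This proves Theorem~\ref{thm:count}, and with it Theorems~\ref{thm:main} and~\ref{thm:PV}. \qed

\subsection*{Notations}

\begin{itemize}
\item Relations: $A\lesssim B$ means $A\le CB$ with $C$ depending only on $d$, and $A\sim B$ means that also $B\lesssim A$.
\item Various: $B_r$ is a ball of radius $r$ with any center. A set is $t$-separated if its points are at mutual distance at least $t$. The orthogonal group $O_d$ carries its Haar probability measure, and $\mathbb P$ and $\Ex$ refer to the random map $T$. The pairing $\inner{\cdot}{\cdot}$ is bilinear.
\item Fourier transform: $\widehat f(\xi):=(2\pi)^{-d}\int f(x)e^{-ix\cdot\xi}\,dx$, so that $\widehat{fg}=\widehat f*\widehat g$. The tempered distribution $(g\,d\mu)^\vee=\int e^{ix\cdot\xi}g(\xi)\,d\mu(\xi)$ has Fourier transform $g/\abs{p_a}$.
\item Norms: $\norm{\cdot}_2$ is the norm of $L^2(\Rs^d)$, $\norm{\cdot}_\mu$ that of $L^2(\mu)$, and $\abs{\cdot}$ the Euclidean norm. The Hilbert--Schmidt norm $\norm{K}_\HS$ of an integral operator is the $L^2$ norm of its kernel. If it is finite, then $K$ is compact, and Bessel's inequality gives $\sum_i\norm{Kz_i}^2\le\norm{K}_\HS^2$ for every orthonormal family $\{z_i\}$.
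\item Sobolev spaces: $W^{s,p}$ is the Sobolev--Slobodeckij space, and $s+$ stands for any exponent larger than $s$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AP} K. Astala and L. P\"aiv\"arinta, Calder\'on's inverse conductivity problem in the plane, \emph{Ann. of Math.} 163 (2006), 265--299.

\bibitem{B96} R. M. Brown, Global uniqueness in the impedance-imaging problem for less regular conductivities, \emph{SIAM J. Math. Anal.} 27 (1996), 1049--1056.

\bibitem{B01} R. M. Brown, Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result, \emph{J. Inverse Ill-Posed Probl.} 9 (2001), 567--574.

\bibitem{BT} R. M. Brown and R. H. Torres, Uniqueness in the inverse conductivity problem for conductivities with $3/2$ derivatives in $L^p$, $p>2n$, \emph{J. Fourier Anal. Appl.} 9 (2003), 563--574.

\bibitem{Cal} A. P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

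\bibitem{CR} P. Caro and K. M. Rogers, Global uniqueness for the Calder\'on problem with Lipschitz conductivities, \emph{Forum Math. Pi} 4 (2016), e2.

\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu and L. Tao, Determining $W^{1,n}$ conductivities for Calder\'on's problem in $\Rs^n$, arXiv:2610.01529 (2026). We refer to the version with this title; another version has $W^{1,2}$ in place of $W^{1,n}$.

\bibitem{CJLT2} L. Chen, Y. Jiang, H. Liu and L. Tao, Revisiting the borderline between visibility and invisibility in the Calder\'on problem, arXiv:2612.17170 (2026).

\bibitem{Hab} B. Haberman, Uniqueness in Calder\'on's problem for conductivities with unbounded gradient, \emph{Comm. Math. Phys.} 340 (2015), 639--659.

\bibitem{HT} B. Haberman and D. Tataru, Uniqueness in Calder\'on's problem with Lipschitz conductivities, \emph{Duke Math. J.} 162 (2013), 497--516.

\bibitem{HKL} S. Ham, Y. Kwon and S. Lee, Uniqueness in the Calder\'on problem and bilinear restriction estimates, \emph{J. Funct. Anal.} 281 (2021); arXiv:1903.09382.

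\bibitem{Liu} M. Liu, Boundary measurements and unique continuation for scalar H\"older conductivities, arXiv:2612.10207 (2026).

\bibitem{Nac} A. I. Nachman, Reconstructions from boundary measurements, \emph{Ann. of Math.} 128 (1988), 531--576.

\bibitem{NS} H.-M. Nguyen and D. Spirn, Recovering a potential from Cauchy data via complex geometrical optics solutions, arXiv:1403.2255 (2014).

\bibitem{Nov} R. G. Novikov, A multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, \emph{Funct. Anal. Appl.} 22 (1988), 263--272.

\bibitem{PV} F. Ponce-Vanegas, The bilinear strategy for Calder\'on's problem, arXiv:1908.04050 (2019).

\bibitem{Sch} E. Schmidt, Zur Theorie der linearen und nichtlinearen Integralgleichungen. I, \emph{Math. Ann.} 63 (1907), 433--476.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.

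\end{thebibliography}

\end{document}
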